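\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dst}{d_{\mathrm{st}}}
\newcommand{\dsing}{d_{\mathrm{sing}}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Arf}{Arf}

\title{The stabilization distance can exceed the singularity distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singh proved that the stabilization distance between regularly homotopic surfaces in a 4-manifold is at most their singularity distance plus one. We show that the added one cannot be removed. There is a closed 4-manifold containing two surfaces of genus three that differ by one finger move and one Whitney move, but cannot be joined by stabilizations and destabilizations without reaching genus five. The surfaces are resolutions of a single immersed surface along non-homotopic arcs, and they are separated by an Arf invariant. We also construct, for every $m$, homotopic tori with a common geometric dual whose smallest common stabilization needs exactly $m$ handles.
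\end{abstract}

\maketitle

\section{Introduction}\label{intro}

There are two standard ways to pass between non-isotopic surfaces in an oriented smooth 4-manifold $X$. One may keep the surface embedded and let its genus change, by attaching and removing tubes. Or one may keep the genus and allow double points, by finger moves and Whitney moves. The first method connects any two homologous surfaces \cite{BS}, and the second connects any two regularly homotopic ones.

\begin{Question}\label{q:general}
How many tubes are needed to connect two homotopic surfaces, and how does this compare with the number of double points needed?
\end{Question}

Write $\st(\Sigma,\Sigma')$ for the least number of tubes that must be attached to each of two surfaces of equal genus to make them isotopic. Alexander modules show that this number is unbounded for 2-knots \cite{Miyazaki,MP}. Guth \cite{Guth} and Auckly \cite{Auckly} found exotic pairs that remain distinct after many stabilizations. A common geometric dual makes surfaces much more flexible. Gabai's light bulb theorem \cite{Gabai} then often gives an isotopy with no tubes at all. Lin, Wu, Xie and Zhang \cite{LWXZ} found counterexamples of positive genus, made from self-referential tubes, and You \cite{You} showed that one stabilization resolves such tubes. Niu \cite{Niu} constructed homotopic surfaces with a common dual that are not even concordant.

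The comparison in Question \ref{q:general} was made precise by Juh\'asz--Zemke \cite{JZ} and by Singh \cite{Singh}, whose definitions we follow. The \emph{stabilization distance} $\dst(\Sigma,\Sigma')$ is the least $n$ for which $\Sigma$ and $\Sigma'$ are joined by isotopies, stabilizations and destabilizations, through connected surfaces whose genus differs from that of $\Sigma$ by at most $n$. Clearly $\dst\le\st$. The \emph{singularity distance} $\dsing(\Sigma,\Sigma')$ is the least $n$ for which they are joined by a generic regular homotopy with at most $2n$ double points at any time. Singh proved that regularly homotopic connected oriented surfaces in a compact oriented 4-manifold always satisfy
\begin{equation}\label{eq:singh}
\dst(\Sigma,\Sigma')\le \dsing(\Sigma,\Sigma')+1 .
\end{equation}
The first term is natural, since a pair of double points can be traded for a tube. The second is the cost of moving a tube from one arc of the surface to another, and \cite{Singh} leaves open whether this cost is real.

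\begin{Question}\label{q:singh}
Is it always true that $\dst(\Sigma,\Sigma')\le\dsing(\Sigma,\Sigma')$?
\end{Question}

Joseph, Klug, Ruppik and Schwartz \cite{JKRS} met the same extra tube when comparing unknotting numbers of 2-knots in $S^4$. They showed that it can be avoided when one finger move and one Whitney move unknot the sphere, and asked whether it can always be avoided. We show that Question \ref{q:singh} has a negative answer, already for one finger move and one Whitney move.

\begin{Theorem}[Main theorem]\label{thm:main}
There are a closed oriented smooth 4-manifold $X$ and embedded surfaces $\Sigma_0,\Sigma_1\subset X$ of genus three with the following properties.
\begin{enumerate}
\item $\Sigma_1$ is obtained from $\Sigma_0$ by one finger move followed by one Whitney move, and $\dsing(\Sigma_0,\Sigma_1)=1$.
\item $\dst(\Sigma_0,\Sigma_1)=2$. In particular, \eqref{eq:singh} is sharp.
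\item The bound $\dst(\Sigma_0,\Sigma_1)\ge 2$ still holds if concordances are allowed in place of isotopies and $X$ is replaced by $X\#n(S^2\times S^2)$, for any $n$.
\end{enumerate}
\end{Theorem}

Our second result shows that, in contrast with the examples treated in \cite{You}, a common dual puts no universal bound on $\st$. Let $M_h$ be the closed oriented surface of genus $h$.

\begin{Theorem}\label{thm:dual}
For $1\le m\le 2h$, the manifold $(T^2\times M_h)\#(S^2\times S^2)$ contains tori $T,T'$ with the following properties.
\begin{enumerate}
\item They are homotopic, they have a common geometric dual, and a diffeomorphism of the ambient manifold carries one to the other.
\item $\st(T,T')=m$.
\item Fewer than $m$ tubes do not make them concordant, even after connected sums with copies of $S^2\times S^2$.
\end{enumerate}
\end{Theorem}

Both constructions come from an idea of Lin and Wu \cite{LW}. They resolve one immersed surface along non-homotopic arcs. They then compare the results handle by handle, recording the position of a 2-handle and working out how far the freedom in the 1-handles can change that record. We apply this plan when the free 1-handle is the tube of a stabilization.

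Here is the example for Theorem \ref{thm:main}. Let $A$ be a surface of genus two, and embed a connected double cover of $A$ in $(A\times S^2)\#(S^1\times S^3)$. A finger move along the generator $g$ of $\pi_1(S^1\times S^3)$ gives an immersed surface $F$ with two double points and a Whitney disk $W$. Choose a second pair of Whitney arcs, differing from the first pair by two loops $u$ and $v$ that are far from simple. Surgery on a push-off of the new Whitney circle produces $X$, together with a second Whitney disk $W'$. The Whitney moves along $W$ and $W'$ give $\Sigma_0$ and $\Sigma_1$.

\begin{remark}
The manifold $X$ has infinite fundamental group, and the proof depends on this. We do not settle the question of \cite{JKRS} for 2-knots in $S^4$. Nor do we decide whether \eqref{eq:singh} can be an equality when $\dsing\ge2$.
\end{remark}

\begin{remark}
No statement of \cite{LW} is used below, and our invariants give no information about the tori constructed there. We could not confirm the formula in \cite[Section 4.2]{LW} for loops of normal sections. Adding meridian spheres with total intersection number $c+c^{-1}-2$ to an embedded disk would give it nonzero self-intersection number, whereas the result should again be embedded.
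\end{remark}

The lower bound in Theorem \ref{thm:main} is proved as follows. The group $\pi_1(X)$ has an aspherical 2-complex $B$, obtained from $A\vee S^1$ by attaching one 2-cell. Map $X$ to $B$ so that the given surface misses the center $z$ of this cell. The preimage of $z$ is then a framed surface in the complement, and it has an Arf invariant $\kappa$. We find $\kappa(\Sigma_0)=0$ and $\kappa(\Sigma_1)=1$. A stabilization followed by a destabilization can change $\kappa$ only if some simple closed curve on the stabilized surface needs the 2-cell in order to be null-homotopic. The action of $\pi_1(X)$ on its Bass--Serre tree rules this out, whatever arc the tube follows. Arf invariants of this kind go back to \cite{Robertello,FK}, and Stong \cite{Stong} used a related invariant to obstruct concordance.

Section \ref{sec:prelim} collects standard facts. The examples are built in Section \ref{sec:construction}. Section \ref{sec:arf} defines $\kappa$ and studies its behavior under stabilization, and Section \ref{sec:proof} proves the two theorems.

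\section{Preliminary}\label{sec:prelim}

Manifolds are smooth and oriented. Surfaces are closed, connected and unparametrized unless we say otherwise. A \emph{geometric dual} of a surface is an embedded sphere with trivial normal bundle that meets it transversely in one point.

\begin{Definition}
Let $P\subset X$ be a surface, and let $D^1\times D^2\subset X$ meet $P$ exactly in $\partial D^1\times D^2$, compatibly with orientations. Replacing $\partial D^1\times D^2$ by $D^1\times\partial D^2$ is a \emph{stabilization} of $P$. The core arc may lie in any homotopy class. The inverse operation is a \emph{destabilization}.
\end{Definition}

A \emph{cobordism} from $P_0$ to $P_1$ is a compact connected 3-manifold $Y\subset X\times I$ with oriented boundary $P_1\times\{1\}-P_0\times\{0\}$. It is a \emph{concordance} if $Y\cong P_0\times I$. The trace of an isotopy is a concordance. The trace of a stabilization has a single 1-handle. The trace of a destabilization has a single 2-handle, attached along a nonseparating curve.

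For a group $H$, put $\gamma_3H=[[H,H],H]$.

\begin{Lemma}\label{lem:surfaces}
\begin{enumerate}
\item A map of degree two from a surface of genus three to a surface of genus two is homotopic to a double cover.
\item An essential simple closed curve on a surface $P$ does not represent an element of $\gamma_3\pi_1(P)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Edmonds \cite{Edmonds}, a map of nonzero degree between closed oriented surfaces is homotopic to a pinch followed by a branched cover. The Riemann--Hurwitz formula leaves no room here for a branch point or a pinched handle.

(2) A nonseparating curve is nonzero in homology. A separating one represents $[a_1,b_1]\cdots[a_j,b_j]$ in suitable standard generators, where $0<j<r$ and $r$ is the genus. Let $x,y$ generate the integral Heisenberg group. Send $(a_1,b_1)$ to $(x,y)$, send $(a_r,b_r)$ to $(y,x)$, and kill the other generators. This homomorphism kills $\gamma_3\pi_1(P)$ and sends the curve to $[x,y]\ne1$.
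\end{proof}

\begin{Lemma}\label{lem:spin}
Let $Y$ be a connected, properly embedded submanifold of codimension two in a compact manifold $M$. Let $E\to M$ be an oriented vector bundle with $w_2(E)=\PD[Y]$ modulo $2$. Then $E|_{M\setminus Y}$ has a spin structure that does not extend over a normal disk of $Y$. Two such structures differ by the restriction of a class in $H^1(M;\Z/2)$.
\end{Lemma}

\begin{proof}
Use $\Z/2$ coefficients. Since $w_2(E)$ vanishes on $M\setminus Y$, there is a spin structure there. The obstruction to extending it is a lift of $w_2(E)$ to $H^2(M,M\setminus Y)\cong\Z/2$. Changing the structure by $\omega\in H^1(M\setminus Y)$ changes the obstruction by $\delta\omega$. By exactness every lift occurs, including the Thom class. The structures with a given obstruction differ by $\ker\delta$, which is the image of $H^1(M)$.
\end{proof}

We call the spin structures in Lemma \ref{lem:spin} \emph{characteristic}.

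A spin structure on a closed, possibly disconnected surface $Z$ determines a quadratic form $q$ on $H_1(Z;\Z/2)$, whose Arf invariant is a spin bordism invariant \cite{KT}. Changing the structure by $\omega\in H^1(Z;\Z/2)$ replaces $q$ by $q+\omega$. For a Seifert surface in $S^3$, with the structure induced from $S^3$, one has $q(c)=\lk(c,c^+)$ modulo $2$.

\subsection{Whitney disks and the Borromean rings}\label{sec:borromean}
Let $W$ be an embedded framed Whitney disk for an immersed surface $F$, with interior disjoint from $F$. Let $Z$ be a surface disjoint from $F$ that meets $W$ transversely in one point. A small regular neighborhood $D$ of $W$ is a 4-ball that meets $F$ in two disks and $Z$ in one unknotted disk. Their boundaries $L_1,L_2$ and $L_3$ form the Borromean rings in $\partial D$. The Whitney move replaces the first two disks by disjoint ones with the same boundary. See \cite[Chapter 1]{FQ} and \cite{CST}.

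\begin{Lemma}\label{lem:borromean}
The component $L_3$ bounds a genus one Seifert surface $R$ disjoint from $L_1\cup L_2$. The group $H_1(R)$ has a symplectic basis $a,b$ on which
\[
c\longmapsto \lk(c,c^+)+\lk(c,L_1)+\lk(c,L_2)
\]
takes odd values.
\end{Lemma}

\begin{proof}
Draw the rings as three ellipses in the coordinate planes, so that the flat disk bounded by $L_3$ meets $L_1$ twice and misses $L_2$. Tube this disk along half of $L_1$ to obtain $R$. Let $a$ be the meridian of the tube. Let $b$ be the curve in the plane of $L_1$ that runs along the inner side of the tube and returns through the disk. Both curves have self-linking zero. The curve $a$ links $L_1$ once and does not link $L_2$. The curve $b$ links $L_2$ once and does not link $L_1$.
\end{proof}

\section{Construction of the surfaces}\label{sec:construction}

\subsection{The group}
Let $A$ be a surface of genus two, with fundamental group $\Gamma$ and standard generators $a_1,b_1,a_2,b_2$. Put
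\[
u=[[a_1^2,a_2^2],a_1^2],\qquad v=[[a_1^2,a_2^2],a_2^2].
\]
A subgroup $H\le\Gamma$ of index two is normal and contains every square. Hence
\begin{equation}\label{eq:gamma3}
\text{every $\Gamma$-conjugate of $\langle u\rangle$ or $\langle v\rangle$ lies in $\gamma_3H$.}
\end{equation}

Killing $b_1$ and $b_2$ maps $\Gamma$ onto the free group on $a_1,a_2$. In the third lower central quotient of this free group, $u$ and $v$ become eight times the two basic commutators, so they are linearly independent. Thus no nontrivial power of $u$ is conjugate in $\Gamma$ to a power of $v$. Also, a nontrivial commutator in a free group is not a proper power \cite{Schutz}, so neither $u$ nor $v$ is a proper power in $\Gamma$. Maximal cyclic subgroups of $\Gamma$ are malnormal. It follows that distinct points of the $\Gamma$-set $\Gamma/\langle u\rangle\sqcup\Gamma/\langle v\rangle$ have stabilizers with trivial intersection.

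Define
\[
\pi=\langle\,\Gamma,g\mid gvg^{-1}=u\,\rangle,\qquad B=(A\vee S^1)\cup e^2,
\]
where the 2-cell is attached along $ugv^{-1}g^{-1}$. The group $\pi$ is a torsion-free HNN extension of $\Gamma$. The complex $B$ is aspherical, being homotopy equivalent to the corresponding graph of spaces. Let $z$ be the center of $e^2$ and put $B^\circ=B\setminus\{z\}$. Then $B^\circ\simeq A\vee S^1$ is also aspherical, with fundamental group $\Gamma*\langle g\rangle$.

The group $\pi$ acts without inversions on its Bass--Serre tree $\mathcal T$ \cite{Serre}. Let $o$ be the vertex with stabilizer $\Gamma$.

\begin{Lemma}\label{lem:tree}
Let $w\in\pi$ be nontrivial. Then $w$ fixes at most one edge of $\mathcal T$. If it fixes an edge, so does every element commuting with $w$, and the edge is the same.
\end{Lemma}

\begin{proof}
If $w$ fixed two edges, it would fix two edges with a common vertex. After conjugation this vertex is $o$. The edges at $o$ form the $\Gamma$-set considered above, so $w=1$. An element commuting with $w$ preserves the fixed set of $w$, which gives the second statement.
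\end{proof}

\subsection{The surfaces of genus three}\label{sec:genus3}
Fix $n\ge0$ and let
\[
X_1=(A\times S^2)\#(S^1\times S^3)\#n(S^2\times S^2).
\]
The last $n$ summands are kept away from everything that follows. They are included so that part (3) of Theorem \ref{thm:main} needs no separate argument. We have $\pi_1(X_1)=\Gamma*\langle g\rangle$.

Choose $\theta:A\to S^1$ representing a primitive cohomology class, and regard $S^2$ as $\mathbb C\cup\{\infty\}$. The surface
\[
\Sigma_*=\{(p,\zeta)\in A\times\mathbb C\mid \zeta^2=\theta(p)\}\subset X_1
\]
is a connected double cover of $A$. It has genus three and is homologous to $2[A\times\{0\}]$. By \eqref{eq:gamma3}, its fundamental group contains $u$ and $v$.

Perform a finger move on $\Sigma_*$ along an arc representing $g$. The result is an immersed surface $F$ with two double points of opposite sign and an embedded framed Whitney disk $W$. Let $\alpha,\beta$ be the Whitney arcs. We view them as disjoint arcs in the abstract surface, both directed from the positive double point to the negative one.

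Now drag the terminal points of $\alpha$ and $\beta$ around loops in the surface, avoiding each other and the two initial points. Isotopy extension gives disjoint embedded arcs $\alpha',\beta'$ with the same endpoints as $\alpha,\beta$. We choose the loops so that $\alpha'\alpha^{-1}$ and $\beta'\beta^{-1}$ represent $u$ and $v$. The circle $\alpha\beta^{-1}$ is null-homotopic in $X_1$, and the base paths to the two sheets differ by $g$. Therefore the new Whitney circle $\alpha'\beta'^{-1}$ represents $ugv^{-1}g^{-1}$.

Attach a thin Whitney collar to this circle. This is an embedded annulus that meets $F$ only along $\alpha'\cup\beta'$. Its other boundary circle $\varepsilon$ may be assumed disjoint from $W$. Since the double points have opposite signs, the collar carries a Whitney framing. Let $X$ be the result of surgery on $\varepsilon$ with the induced framing, using a neighborhood $S^1\times D^3$ disjoint from $F\cup W$.

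In $X$ the collar closes up to an embedded framed Whitney disk $W'$ whose interior misses $F$. The belt sphere $Z_0=\{0\}\times S^2\subset D^2\times S^2$ is disjoint from $F\cup W$ and meets $W'$ transversely once.

\begin{Definition}
The surfaces $\Sigma_0,\Sigma_1\subset X$ are obtained from $F$ by the Whitney moves along $W$ and $W'$, respectively.
\end{Definition}

Take the obvious map $X_1\to A\vee S^1$. Deform it so that on $S^1\times D^3$ it is the projection to $S^1$ followed by the attaching map of $e^2$. Extending over $D^2\times S^2$ by the projection to $e^2$ gives a map
\[
f_0:X\to B,\qquad f_0^{-1}(z)=Z_0,
\]
which is an isomorphism on fundamental groups. The restrictions of $f_0$ to $\Sigma_0$ and to the immersed surface $F$ are homotopic in $B^\circ$ to the double cover of $A$.

\begin{Lemma}\label{lem:xi}
There is an oriented plane bundle $\xi\to B$ such that $w_2(TX\oplus f_0^*\xi)=\PD[\Sigma_0]$ modulo $2$.
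\end{Lemma}

\begin{proof}
Both $w_2(X)$ and the mod $2$ class $\PD[\Sigma_0]$ vanish on $X\setminus Z_0\cong X_1\setminus\varepsilon$. So their sum is $0$ or $\PD[Z_0]$. In the first case let $\xi$ be trivial. In the second, let $\xi$ have as Euler class the class dual to the point $z$, which pulls back to $\PD[Z_0]$.
\end{proof}

\subsection{The tori}\label{sec:tori}
Let $X'=(T^2\times M_h)\#(S^2\times S^2)$. As in \cite{LW}, let $T_0$ be the connected sum of $T^2\times\{*\}$ and $\{*\}\times S^2$. The sphere $G=S^2\times\{*\}$ is a geometric dual of $T_0$. It has a neighborhood $G\times D^2$ meeting $T_0$ in $\{*\}\times D^2$. Let $N$ be a regular neighborhood of $T_0\cup(G\times D^2)$.

Choose disjoint parallel nonseparating curves $\sigma_1,\dots,\sigma_m\subset T_0$, representing a class $\sigma\in\pi_1(T^2)$. We ask that $\sigma_i$ cross $\{*\}\times D^2$ in one arc $\tau_i$ missing the center. Let $U_i\subset N$ be the union of $G\times\tau_i$ and the normal disk bundle of $T_0$ over $\sigma_i\setminus\tau_i$. These 3-manifolds are disjoint from each other and from $G$, and we orient them in parallel. They satisfy
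\[
U_i\cap T_0=\sigma_i .
\]
The boundary $S_i=\partial U_i$ is a sphere disjoint from $T_0$. It consists of two oppositely oriented copies of $G$, joined by the tube of Norman's trick \cite{Norman}.

Fix linearly independent classes $g_1,\dots,g_m\in H_1(M_h)$. Choose disjoint arcs $\lambda_i,\lambda_i'$ from $T_0$ to $S_i$, with interiors disjoint from $T_0$, $G$ and all the $S_j$. We require that $\lambda_i\subset N$, and that $\lambda_i'$, closed up inside $N$, project to $g_i$. Define $T$ by tubing $T_0$ to every $S_i$ along $\lambda_i$. Define $T'$ in the same way using the arcs $\lambda_i'$.

\section{Effect of a stabilization on an Arf invariant}\label{sec:arf}

In this section $X$ is the manifold of Section \ref{sec:genus3}.

\subsection{The invariant}

\begin{Definition}
Let $P\subset X$ be a surface of genus three homologous to $\Sigma_0$. A map $f:X\to B$ is \emph{adapted} to $P$ if
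\begin{itemize}
\item $f$ is homotopic to $f_0$ and transverse to $z$;
\item $f(P)\subset B^\circ$, and $f|_P$ is homotopic in $B^\circ$ to a map $P\to A$ of degree two.
\end{itemize}
We call $P$ \emph{admissible} if it has an adapted map.
\end{Definition}

By a homotopy supported near $P$, which does not affect $f^{-1}(z)$, we can always arrange that $f(P)\subset A$. Lemma \ref{lem:surfaces}(1) then shows that $f_*$ maps $\pi_1(P)$ isomorphically onto a subgroup of index two in $\Gamma$.

Let $f$ be adapted to $P$. The preimage $Z=f^{-1}(z)$ is a closed, possibly disconnected surface in $X\setminus P$. Both its normal bundle and $f^*\xi|_Z$ are trivialized by $f$. Lemmas \ref{lem:spin} and \ref{lem:xi} give a characteristic spin structure on $TX\oplus f^*\xi$ over $X\setminus P$, and this induces a spin structure on $Z$. Set
\[
\kappa(P,f)=\Arf(Z)\in\Z/2 .
\]
Every class in $H^1(X;\Z/2)$ is pulled back from $B$ by $f$, and so vanishes on $Z$. Hence $\kappa(P,f)$ does not depend on the characteristic structure.

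\begin{Lemma}\label{lem:bordism}
Let $Y$ be a cobordism from $P_0$ to $P_1$. Let $\Phi:X\times I\to B$ be a homotopy from a map $f$ adapted to $P_0$ to a map $f'$ adapted to $P_1$. If $\Phi(Y)\subset B^\circ$, then $\kappa(P_0,f)=\kappa(P_1,f')$.
\end{Lemma}

\begin{proof}
Make $\Phi$ transverse to $z$ by a small perturbation away from $Y$ and the two ends. The class $w_2(T(X\times I)\oplus\Phi^*\xi)$ equals $\PD[Y]$, since this holds on $X\times\{0\}$. A characteristic structure on the complement of $Y$ restricts to characteristic structures at both ends. It makes $\Phi^{-1}(z)$ a spin bordism from $f^{-1}(z)$ to $f'^{-1}(z)$.
\end{proof}

\begin{Lemma}\label{lem:welldefined}
The value $\kappa(P,f)$ is independent of the adapted map $f$.
\end{Lemma}

\begin{proof}
Let $f,f'$ be adapted to $P$. We may assume that both send $P$ into $A$ and preserve base points. Choose a homotopy $\Phi$ between them, and let $w\in\pi$ be the track of the base point of $P$. The group $f_*\pi_1(P)$ fixes both $o$ and $wo$. It is not cyclic, so it fixes no edge. Hence $wo=o$, that is, $w\in\Gamma$.

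Therefore $\Phi|_{P\times I}$ lifts to the cover of $B$ with fundamental group $\Gamma$, with both ends in the compact copy of $A$. That copy is a deformation retract of the cover, because $B$ is aspherical. So $\Phi|_{P\times I}$ can be deformed into $A$ relative to its ends. Extend this deformation over $X\times I$, relative to $X\times\partial I$, and apply Lemma \ref{lem:bordism}.
\end{proof}

From now on we write $\kappa(P)$.

\begin{Proposition}\label{prop:values}
The surfaces $\Sigma_0$ and $\Sigma_1$ are admissible, with $\kappa(\Sigma_0)=0$ and $\kappa(\Sigma_1)=1$.
\end{Proposition}

\begin{proof}
The map $f_0$ is adapted to $\Sigma_0$, and $f_0^{-1}(z)$ is a sphere. So $\kappa(\Sigma_0)=0$.

For $\Sigma_1$, take the ball $D$ of Section \ref{sec:borromean} for the Whitney disk $W'$ and the surface $Z_0$. Outside $D$ the surface $\Sigma_1$ agrees with $F$. Inside, it consists of disjoint disks $Q_1,Q_2$ bounded by $L_1,L_2$.

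Let $\mathbb D\subset e^2$ be a small round disk centered at $z$. There is an ambient isotopy preserving $Z_0$ that shrinks $D$ toward the unknotted disk $Z_0\cap D$. Composing $f_0$ with it gives a map $f$ with $f^{-1}(z)=Z_0$ and $f(D)\subset\mathbb D$. The restriction of $f$ to $F$ is still homotopic in $B^\circ$ to the double cover.

Push the interior of the surface $R$ of Lemma \ref{lem:borromean} slightly into $D$, keeping it disjoint from $Q_1\cup Q_2$. The restriction $H^1(D\setminus R)\to H^1(\partial D\setminus L_3)$ is an isomorphism. By the Pontryagin--Thom construction, $f|_{\partial D}$ extends to a map $D\to\mathbb D$ that is transverse to $z$ and has $R$ as the preimage of $z$. The framing it induces on $R$ is the one whose push-offs do not link $R$. This is the framing given by the normal to the Seifert surface and the radial direction.

Let $f'$ equal this extension on $D$ and equal $f$ elsewhere. Then $f'\simeq f$, because $\mathbb D$ is convex. The restrictions of $f'$ to $\Sigma_1$ and of $f$ to $F$ are maps to $B^\circ$ that agree outside two disks. They are homotopic since $\pi_2(B^\circ)=0$. Thus $f'$ is adapted to $\Sigma_1$, and $f'^{-1}(z)$ is the torus $(Z_0\setminus D)\cup R$.

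Trivialize $\xi$ over $\mathbb D$. On $D\setminus(Q_1\cup Q_2)$, a characteristic structure differs from the spin structure of $D$ by the class that is nonzero on the meridians of both $Q_1$ and $Q_2$. The quadratic form on $R$ is therefore
\[
q(c)=\lk(c,c^+)+\lk(c,L_1)+\lk(c,L_2)\pmod 2 .
\]
Lemma \ref{lem:borromean} gives $\kappa(\Sigma_1)=q(a)q(b)=1$.
\end{proof}

\subsection{Simple curves on a stabilized surface}
Let $P$ be a surface whose fundamental group is identified with a subgroup $H\le\Gamma$ of index two. Let $C$ be obtained from $P\times I$ by attaching a 1-handle along disks $D_+,D_-\subset P\times\{1\}$. Write $S$ for the new boundary component and $\mu\subset S$ for the belt circle of the handle. Then $\pi_1(C)=H*\langle\ell\rangle$, where $\ell$ runs once over the handle.

\begin{Lemma}\label{lem:waves}
Let $c\subset S$ be a simple closed curve in minimal position with $\mu$, meeting it in $r\ge1$ points. Then $c$ represents a word
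\begin{equation}\label{eq:word}
\ell^{\epsilon_1}h_1\,\ell^{\epsilon_2}h_2\cdots\ell^{\epsilon_r}h_r,\qquad h_i\in H,\quad \epsilon_i=\pm1,
\end{equation}
in which $h_i\notin\gamma_3H$ whenever $i<r$ and $\epsilon_{i+1}=-\epsilon_i$.
\end{Lemma}

\begin{proof}
Cutting along $\mu$ divides $c$ into disjoint arcs in $P\setminus\operatorname{int}(D_+\cup D_-)$, and these arcs give the elements $h_i$. The circles $\partial D_+$ and $\partial D_-$ each carry $r$ endpoints. If $\epsilon_{i+1}=-\epsilon_i$, the corresponding arc has both ends on one circle, say $\partial D_+$. A chord of $D_+$ closes it to a simple curve in $P$, which represents a conjugate of $h_i$. By Lemma \ref{lem:surfaces}(2), it is enough to show that this curve is essential.

Suppose it is not. Then the arc cuts a disk $\Delta$ off $P\setminus\operatorname{int}D_+$. Minimal position excludes bigons, so $\Delta$ contains $D_-$. Every arc with an end on $\partial D_-$ lies in the annulus $\Delta\setminus\operatorname{int}D_-$. It cannot have both ends on $\partial D_-$, since that would also give a bigon. So all $r$ endpoints on $\partial D_-$ are joined to $\partial D_+$. Counting the ends of our original arc, $\partial D_+$ carries at least $r+2$ endpoints. This is a contradiction.
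\end{proof}

\begin{Lemma}\label{lem:elliptic}
If $k\in\pi\setminus\Gamma$ fixes a vertex of $\mathcal T$, then the natural map $\Gamma*\langle k\rangle\to\pi$ is injective.
\end{Lemma}

\begin{proof}
Let $o'\ne o$ be the fixed vertex of $k$ closest to $o$, and let $e$ be the edge of $[o,o']$ at $o'$. Then $k$ does not fix $e$. By Lemma \ref{lem:tree}, no nontrivial power of $k$ fixes $e$.

Suppose first that $[o,o']$ has at least two edges. Consider a word $w=h_1k^{n_1}\cdots h_jk^{n_j}$ with $j\geq1$, $1\ne h_i\in\Gamma$ and $n_i\ne0$. The broken path
\[
o,\quad h_1o',\quad h_1k^{n_1}o,\quad h_1k^{n_1}h_2o',\quad\dots,\quad wo
\]
is made of translates of $[o,o']$. It does not backtrack at the translates of $o'$. By Lemma \ref{lem:tree}, it backtracks along at most one edge at the translates of $o$. Every segment therefore keeps an edge after cancellation, and $wo\ne o$. Every element of the free product is conjugate to such a word or into a factor, so the map is injective.

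Now suppose $[o,o']=e$. Let $\Gamma'$ be the stabilizer of $o'$ and $E\cong\Z$ the stabilizer of $e$. The subgroup generated by $\Gamma$ and $\Gamma'$ is $\Gamma*_E\Gamma'$. By Lemma \ref{lem:tree}, $k$ does not commute with a generator of $E$. A subgroup of the surface group $\Gamma'$ with two generators has infinite index, and so is free. Hence $\langle E,k\rangle=E*\langle k\rangle$, and
\[
\langle\Gamma,k\rangle=\Gamma*_E(E*\langle k\rangle)=\Gamma*\langle k\rangle.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:rigid}
Let $\psi:\pi_1(C)\to\pi$ be a homomorphism that is the inclusion on $H$, and suppose $k=\psi(\ell)\notin\Gamma$. Then every nonseparating simple closed curve $c\subset S$ with $\psi(c)=1$ is isotopic to $\mu$.
\end{Proposition}

\begin{proof}
Put $c$ in minimal position with $\mu$. Suppose that they intersect, and write $c$ as in \eqref{eq:word}. By Lemma \ref{lem:waves} this word is reduced, so it is nontrivial in $H*\langle\ell\rangle$. If some element of $Hk$ fixes a vertex of $\mathcal T$, Lemma \ref{lem:elliptic} applied to that element shows that $\psi$ is injective. This contradicts $\psi(c)=1$. We may therefore assume that no element of $Hk$ fixes a vertex. The same then holds for $Hk^{-1}$, by inverting and conjugating.

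Let $d\ge1$ be the distance from $o$ to $ko$. Put $x_0=o$ and
\[
x_i=k^{\epsilon_1}h_1\cdots k^{\epsilon_i}h_i\,o .
\]
Consecutive points are at distance $d$. For $0<i<r$, the segments from $x_i$ to $x_{i-1}$ and to $x_{i+1}$ are a common translate of
\[
[o,k^{-\epsilon_i}o]\qquad\text{and}\qquad[o,h_ik^{\epsilon_{i+1}}o].
\]
We claim that their overlap has length less than $d/2$.

If $\epsilon_{i+1}=-\epsilon_i$, the second segment is the image of the first under $h_i$. A common edge would force $h_i$ to fix an edge at $o$. By \eqref{eq:gamma3} this would put $h_i$ in $\gamma_3H$, contrary to Lemma \ref{lem:waves}.

If $\epsilon_{i+1}=\epsilon_i$, the element $h_ik^{\epsilon_i}$ carries the first segment onto the second, and so carries midpoint to midpoint. An overlap of length at least $d/2$ would make the midpoints equal. Then $h_ik^{\epsilon_i}$ would fix a point of $\mathcal T$, hence a vertex, contrary to our assumption.

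This proves the claim. Each segment of the broken path $x_0,\dots,x_r$ thus keeps a piece of positive length after cancellation, so $x_r\ne o$. This again contradicts $\psi(c)=1$.

Hence $c$ is disjoint from $\mu$, and we may regard it as a curve in $P\setminus(D_+\cup D_-)$. Since $\psi$ is injective on $H$, it bounds a disk in $P$. Since it does not separate $S$, this disk contains exactly one of $D_\pm$. So $c$ is isotopic to $\mu$.
\end{proof}

\begin{Proposition}\label{prop:step}
Let $P_0$ be admissible, and let $Y$ be a cobordism from $P_0$ to a connected surface $P_1$. Suppose that $Y$ is a concordance, or is diffeomorphic to $P_0\times I$ with one 1-handle and then one 2-handle attached. Then $P_1$ is admissible and $\kappa(P_1)=\kappa(P_0)$.
\end{Proposition}

\begin{proof}
The surface $P_1$ has genus three and is homologous to $P_0$. Choose $f$ adapted to $P_0$ with $f(P_0)\subset A$, and identify $\pi_1(P_0)$ with its image $H\le\Gamma$. Let $p:X\times I\to X$ be the projection. We first find a homomorphism
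\[
\rho:\pi_1(Y)\to\Gamma*\langle g\rangle=\pi_1(B^\circ)
\]
that lifts $(fp)_*$, is the inclusion on $H$, and sends $\pi_1(P_1)$ into a conjugate of $\Gamma$.

If $(fp)_*\pi_1(Y)\subset\Gamma$, take $\rho=(fp)_*$. This covers concordances. Otherwise $Y$ is obtained from $C$ by attaching a 2-handle along a nonseparating curve $c$, and $k=(fp)_*(\ell)$ is not in $\Gamma$. The curve $c$ is null-homotopic in $Y$, so Proposition \ref{prop:rigid} shows that it is isotopic to $\mu$. Consequently $\pi_1(Y)=H*\langle\ell\rangle$, and $\pi_1(P_1)$ maps into a conjugate of $H$. Define $\rho(\ell)$ to be any preimage of $k$.

As $B^\circ$ is aspherical, $\rho$ is induced by a map $Y\to B^\circ$ extending $f|_{P_0}$. As $B$ is aspherical, this map is homotopic in $B$ to $fp|_Y$, relative to $P_0$. Homotopy extension gives $\Phi:X\times I\to B$ that starts at $f$ and satisfies $\Phi(Y)\subset B^\circ$. We may assume that its final map $f'$ is transverse to $z$.

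By the last property of $\rho$, the map $f'|_{P_1}$ is homotopic in $B^\circ$ to a map into $A$. This map has degree two, since $P_1$ is homologous to $P_0$ in $Y$ and $H_2(A)\cong H_2(B^\circ)$. So $f'$ is adapted to $P_1$, and Lemma \ref{lem:bordism} finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dual}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (3). The integer $n$ in Section \ref{sec:genus3} was arbitrary. Consider any sequence of connected surfaces of genus at most four that starts at $\Sigma_0$, in which consecutive terms differ by a concordance, a stabilization or a destabilization. We show by induction that every term of genus three is admissible and has $\kappa=0$. This holds for $\Sigma_0$ by Proposition \ref{prop:values}.

Let $P$ be a term for which the statement holds. The group $\pi_1(P)$ injects into $\pi_1(X)$. A destabilization requires a nonseparating curve that bounds a disk in $X$, so $P$ cannot be destabilized. If the next step is a concordance, Proposition \ref{prop:step} applies directly.

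Otherwise the next step is a stabilization to genus four. Until the sequence returns to genus three, it can then contain only concordances followed by one destabilization. The union of the traces of these steps is a cobordism with one 1-handle and one 2-handle. Proposition \ref{prop:step} applies again, which completes the induction.

Since $\kappa(\Sigma_1)=1$, no such sequence reaches $\Sigma_1$. This proves (3), and in particular $\dst(\Sigma_0,\Sigma_1)\ge2$.

For (1), undoing the Whitney move along $W$ is a finger move from $\Sigma_0$ to $F$. The Whitney move along $W'$ then leads to $\Sigma_1$. So $\dsing(\Sigma_0,\Sigma_1)\le1$, and equality holds because the surfaces are not isotopic. Singh's inequality \eqref{eq:singh} now gives $\dst(\Sigma_0,\Sigma_1)\le2$, which completes (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
We use the tori $T,T'\subset X'$ of Section \ref{sec:tori}.

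(1) The sphere $G$ is a geometric dual of both. The class $\sigma$ is central in $\pi_1(X')$, and $[S_i]$ is a translate of $\pm(1-\sigma)[G]$ in $\pi_2(X')$. So tubing $T_0$ to $S_i$, along any arc, changes the top cell by an element of $(1-\sigma)\pi_2(X')$. Such elements vanish in the obstruction group $H^2(T_0;\pi_2(X'))$, which is the group of $\pi_1(T_0)$-coinvariants of $\pi_2(X')$. Hence $T$ and $T'$ are both homotopic to $T_0$.

Take parallel copies $G_1,\dots,G_m$ of $G$, disjoint from the $S_i$. Slide the foot of each tubing arc along $T_0$ and onto $G_i$. This gives disjoint barbells with cuffs $G_i$ and $S_i$, each meeting $T_0$ in a normal disk of $G_i$. A barbell diffeomorphism tubes a normal disk of one cuff to a parallel copy of the other cuff, along the bar \cite[Construction 5.3]{BG}. Thus $T$ and $T'$ are both images of $T_0$ under diffeomorphisms of $X'$.

(2) and (3). Stabilizing $T$ along the arcs $\lambda_i'$ gives the same surface as stabilizing $T'$ along the arcs $\lambda_i$. So $\st(T,T')\le m$. For the lower bound we allow $X'$ to have further $S^2\times S^2$ summands. The obstruction is a linking class in a cyclic cover, in the spirit of \cite{HQ}.

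Suppose that $T$ and $T'$ become concordant after $r<m$ stabilizations each. We obtain a cobordism $Y$ from $T$ to $T'$ for which $H_1(Y)$ is generated by $H_1(T)$ and $r$ further classes. The image of $H_1(Y)$ in $H_1(M_h)$ has rank at most $r$. So there is an epimorphism $\phi:H_1(M_h)\to\Z$ that vanishes on this image, for which the integers $k_i=\phi(g_i)$ are not all zero.

Let $\widetilde X$ be the corresponding infinite cyclic cover of $X'$, with deck transformation $t$. Fix a lift of $N$. It determines lifts $\widetilde T_0$, $\widetilde G$ and $\widetilde U_i$. Let $\widetilde T,\widetilde T'$ be the lifts of $T,T'$ that meet $\widetilde G$. Choose $\eta\in H^1(\widetilde X)$, pulled back from $T^2$, with $\eta(\sigma)=1$.

Let $V$ be a compact 3-chain in $\widetilde X\times I$ with boundary $\widetilde T'\times\{1\}-\widetilde T\times\{0\}$. For $k\ne0$ the boundaries of $V$ and $t^kV$ are disjoint, so their intersection product lies in $H_1(\widetilde X)$. Define
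\[
L_k=\eta(V\cdot t^kV)\in\Z .
\]

This number does not depend on $V$. Indeed, two choices differ by a 3-cycle $U$, which we may push close to $\widetilde X\times\{0\}$. We have $U\cdot t^kU=0$, since the two cycles can be placed at different levels. Each of the two cross terms equals, up to sign, the intersection number in $\widetilde X$ of a translate of $U$ with the class $J=[\widetilde T]\frown\eta$. This class is represented by a loop in the $T^2$ factor, which is central in $\pi_1(X')$. Hence $tJ=J$. Distant translates of the loop miss any given compact cycle, so both cross terms vanish.

We now compute $L_k$ in two ways. First, $Y$ lifts to a cobordism $\widetilde Y$ starting at $\widetilde T$. Its other end is a translate of $\widetilde T'$ that has intersection number $\pm1$ with $\widetilde G$, so it is $\widetilde T'$ itself. The translates of $\widetilde Y$ are disjoint. Taking $V=\widetilde Y$ gives $L_k=0$ for all $k\ne0$.

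Second, build an immersed cobordism from $T_0$ to $T'$ as follows. Start with $T_0\times[0,\frac23]$. Add the 3-manifolds $U_i\times\{\frac13\}\cup S_i\times[\frac13,\frac23]$. Attach 1-handles along the arcs $\lambda_i'$ at level $\frac23$, and finish with $T'\times[\frac23,1]$. The only self-intersections are the transverse double circles $\sigma_i\times\{\frac13\}$. The lift starting at $\widetilde T_0$ ends at $\widetilde T'$, and it contains $t^{k_i}\widetilde U_i$.

For $k\ne0$, this lift meets its translate by $t^k$ in one copy of $\sigma_i$ for each $i$ with $k_i=\pm k$. The orientation of the intersection of two sheets of codimension two does not depend on their order, and the $U_i$ are parallel. So all these circles contribute with the same sign. The same construction with the arcs $\lambda_i$ gives a chain from $\widetilde T_0$ to $\widetilde T$ that is disjoint from its translates. Stacking the reverse of this chain with the previous one, we find
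\[
|L_k|=\#\{\,i\mid k_i=\pm k\,\}\qquad(k\ne0).
\]
Some $k_i$ is nonzero, so some $L_k$ with $k\neq0$ is nonzero. This contradicts the first computation and proves (2) and (3).
\end{proof}

\end{document}
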